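\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\renewcommand{\aa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\hxi}{\hat\xi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Sharp conditions for the stochastic Airy semigroup limit]{Necessary and sufficient conditions for the convergence of tridiagonal matrices to the stochastic Airy semigroup}
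\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Shkolnikov proved that high powers of tridiagonal matrices with independent entries converge to the stochastic Airy semigroup, in distribution and in moments, when the $L^p$ norms of the noise are $O(p^\gamma)$ with $\gamma<2/3$. We find a necessary and sufficient condition for this convergence, and show that it always takes place in trace norm and uniformly at the level of kernels. For identically distributed noise the condition says that the $L^p$ norms are $o(p^{3/4})$.

If the moments are not required to converge, then for centered identically distributed noise a finite variance is enough. It is also necessary for the Tracy--Widom limit of the largest eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

The Gaussian $\beta$ ensemble is the spectrum of a tridiagonal matrix with independent entries \cite{DE}. Near the edge of the spectrum this matrix is a discretization of the stochastic Airy operator, as predicted by Edelman and Sutton \cite{ES} and proved by Ram\'irez, Rider and Vir\'ag \cite{RRV}. The same operator governs $\beta$ ensembles with convex polynomial potentials \cite{KRV} and, with another boundary condition, spiked ensembles \cite{BV}. Recently, Kwak \cite{Kw} obtained it from tridiagonalizations of Wigner matrices and found sharp rates for the resolvents in the Gaussian case. These works concern finitely many eigenvalues, or resolvents.

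\medskip

Gorin and Shkolnikov \cite{GS} studied instead the powers of order $N^{2/3}$ of an $N\times N$ tridiagonal matrix, and showed that their matrix elements and traces converge to those of the \emph{stochastic Airy semigroup}. Their theorem includes the convergence of all moments, which is sensitive to very rare outliers. It assumes that the $L^p$ norms of the noise in the entries are $O(p^\gamma)$ for some $\gamma<2/3$. The theorem was extended to spiked matrices by Gaudreau Lamarre and Shkolnikov \cite{GLS}, and to a large class of models, some of them non-symmetric, by Gaudreau Lamarre \cite{GL1}. Both extensions keep the restriction $\gamma<2/3$, and we know of no result on the semigroup limit that relaxes it.

\medskip

For Wigner matrices, the exact condition for edge universality was found by Lee and Yin \cite{LY}. Here we answer the corresponding question for the theorem of \cite{GS}. Assuming only bounded variances and small means, we show that its conclusion holds \emph{if and only if} the noise obeys an invariance principle and an explicit bound on the upper tails of its short partial sums. In particular, the critical exponent is $\gamma=3/4$. Whenever the conclusion holds, it holds in trace norm. The convergence in distribution alone needs far less: for centered identically distributed noise the threshold is a finite variance. The proofs also give the convergence of traces for spiked matrices, which was not reached in \cite{GLS}, \cite{GL1}.

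\medskip

We do not expand the powers into sums over paths. We start from the variational method of \cite{RRV}, which Ledoux and Rider \cite{LR} turned into tail bounds for the largest eigenvalue in the Gaussian case. The main step is to bound the whole matrix power in terms of one random variable at each edge, defined through one-sided partial sums of the noise. The integrability needed from this variable then turns out to be forced by the boundedness of the expected traces.

\medskip

\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\pp)$, $\|\cdot\|$ for the norm of $L^2(\rr_{\ge0})$, and $\Rightarrow$ for convergence in distribution. Constants $C$ are deterministic and do not depend on $N$. Estimates are stated for all $N$ beyond a deterministic threshold.

\section{Setup and results}\label{S:results}

Let $\aa(m)$ and $\bb(m)=\sqrt m+\xi(m)$, $m\in\nn$, be mutually independent real random variables. Let $M_N$ be the $N\times N$ symmetric tridiagonal matrix with $M_N[m,m]=\aa(m)$ and $M_N[m,m+1]=\bb(m)$. Fix $\beta\in(0,\infty)$. The hypotheses of \cite{GS} are
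\begin{gather}
|\E\aa(m)|+|\E\xi(m)|=o(m^{-1/3}),\quad \E\aa(m)^2\to s_\aa^2,\quad \E\xi(m)^2\to s_\xi^2,\quad \tfrac14{s_\aa^2}+s_\xi^2=\tfrac1\beta,\label{G1}\\
\sup_m\big(\|\aa(m)\|_p+\|\xi(m)\|_p\big)=O(p^\gamma)\quad\text{for some }\gamma<2/3.\label{G2}
\end{gather}
We drop \eqref{G2} and keep only the following consequence of \eqref{G1} and finite variances.

\begin{assumption}\label{A}
$\sup_m\E[\aa(m)^2+\xi(m)^2]<\infty$ and $|\E\aa(m)|+|\E\xi(m)|=O(m^{-1/6})$.
\end{assumption}

Throughout,
\[
n=N^{1/3},\qquad x_m=(N-m)/n,\qquad k=\lfloor Tn^2\rfloor,
\]
where $T>0$. We identify $u\in\rr^N$ with the step function equal to $u(m)$ on $[x_m,x_m+1/n)$ and to $0$ on $[n^2,\infty)$. A matrix $A$ is identified with the operator on $L^2(\rr_{\ge0})$ whose kernel is the step function $nA[m,m']$. This preserves traces, and $\langle f,Ag\rangle$ is the quantity $(\pi_Nf)'A(\pi_Ng)$ of \cite{GS}.

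For an interval $\A\subset\rr_{\ge0}$ of positive length, put $J_\A=\{1\le m\le N:x_m+\frac1{2n}\in\A\}$, and obtain $M_{N;\A}$ from $M_N$ by setting to zero the rows and columns outside $J_\A$. The objects of study are
\[
\M(T,\A,N)=\frac12\bigg(\Big(\frac{M_{N;\A}}{2\sqrt N}\Big)^{k}+\Big(\frac{M_{N;\A}}{2\sqrt N}\Big)^{k-1}\bigg),\qquad
W_N(x)=\sqrt{\frac\beta n}\sum_{0\le x_m\le x}\Big(\xi(m)+\frac{\aa(m)}2\Big).
\]

To describe the limit, let $L^*_\A$ be the completion of $C_c^\infty(\operatorname{int}\A)$ in the norm $\|f\|_*^2=\int (f')^2+(1+x)f^2$. For a c\`adl\`ag path $Y$ consider the quadratic form
\begin{equation}\label{form}
Q_Y(f)=\int\big((f')^2+xf^2\big)\dd x+\frac2{\sqrt\beta}\int Y\,(f^2)'\dd x,\qquad f\in C_c^\infty(\operatorname{int}\A).
\end{equation}
Call $(Y,\A)$ \emph{admissible} if $Q_Y(f)+z\|f\|^2$ is comparable to $\|f\|_*^2$ for some $z$. The form then extends to $L^*_\A$ and defines a self-adjoint operator $H_\A[Y]$ on $L^2(\A)$ with compact resolvent. We extend functions of this operator by zero to $L^2(\rr_{\ge0})$. If $\A$ is bounded, every $Y$ is admissible by the Cauchy--Schwarz inequality. A standard Brownian motion $W$ is almost surely admissible for all $\A$, see \cite[Section 2]{RRV}. The stochastic Airy semigroup is
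\[
\U_\A(T)=\exp\big(-\tfrac T2H_\A[W]\big).
\]
It coincides almost surely with the Feynman--Kac operator by which $\U_\A(T)$ is defined in \cite{GS}. See \cite{GS} for the half-line, and the main theorem of \cite{GL2}, after a translation, for all intervals.

We measure an operator with kernel $K$ by
\[
\tn K=\|K\|_{\rm trace}+\operatorname*{ess\,sup}_{x,y\ge0}e^{\kappa(x+y)}|K(x,y)|,\qquad \kappa=\min(T,1)/256 .
\]
A \emph{coupling} is a probability space carrying $W$ and, for each $N$, a copy of $(\aa(m),\xi(m))_{m\le N}$, such that $W_N\to W$ locally uniformly in probability. By Skorokhod's representation theorem, a coupling exists whenever $W_N\Rightarrow W$ in the Skorokhod topology. As in \cite{GS}, $\mathcal S$ is the set of locally integrable functions that are $O(\exp(x^{1-\delta}))$ at infinity for some $\delta>0$.

Finally, put $\hxi(m)=|\bb(m)|-\sqrt m$. For a sequence $\zeta$ and $p\ge2$ let
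\[
\Theta_\zeta(p,N)=\frac1{p^{1/2}N^{1/6}+p^{3/4}}\;\bigg\|\Big(\sum_{0\le j<N^{1/3}p^{-1/2}}\zeta(N-j)\Big)_+\bigg\|_p .
\]
The condition that replaces \eqref{G2} is
\begin{equation}\label{T}
\lim_{p\to\infty}\Big(\sup_{N\ge1}\Theta_{\aa}(p,N)+\sup_{N\ge1}\Theta_{\hxi}(p,N)+\sup_{1\le N\le e^p}\Theta_{-\aa}(p,N)\Big)=0 .
\end{equation}

\begin{theorem}\label{Main}
Under Assumption \ref{A} the following are equivalent.
\begin{enumerate}[(i)]
\item $W_N\Rightarrow W$, and \eqref{T} holds.
\item $W_N\Rightarrow W$, and in every coupling, for all $T>0$, $\A$ and $R\ge1$,
\[
\lim_{N\to\infty}\E\,\tn{\M(T,\A,N)-\U_\A(T)}^R=0 .
\]
\item For $T>0$ and $f,g\in\mathcal S$,
\[
\langle f,\M(T,\A,N)g\rangle\to\langle f,\U_\A(T)g\rangle,\qquad \Tr\M(T,\A,N)\to\Tr\U_\A(T)
\]
in distribution and in moments, jointly for finitely many $T,\A,f,g$.
\end{enumerate}
Moreover, \eqref{T} already follows from
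\begin{equation}\label{bddtrace}
\limsup_{N\to\infty}\E\,|\Tr\M(T,\rr_{\ge0},N)|<\infty\quad\text{for all }T>0 .
\end{equation}
\end{theorem}

\noindent The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are proved in Section \ref{S:suff}, and the rest in Section \ref{S:nec}. Statement (iii) is the conclusion of \cite[Theorem 2.8]{GS}. Its joint form with $W_N\Rightarrow W$, also proved there, follows from (ii).

\begin{corollary}\label{Cor}
Suppose that \eqref{G1} holds. If
\begin{equation}\label{threequarters}
\sup_m\big(\|\aa(m)\|_p+\|\xi(m)\|_p\big)=o(p^{3/4}),\qquad p\to\infty,
\end{equation}
then (i)--(iii) hold. Conversely, under Assumption \ref{A}, (iii) implies $\|\aa(m)\|_p+\|\xi(m)\|_p=o(p^{3/4})$ for every $m$. So if each of the two sequences is identically distributed, then \eqref{threequarters} is necessary and sufficient for (iii).
\end{corollary}

\noindent The proof is at the end of Section \ref{S:nec}. Thus every $\gamma<3/4$ is allowed in \eqref{G2}, while noise with tails $\exp(-y^{4/3})$ shows that $\gamma=3/4$ is not.

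\medskip

We turn to convergence without moments. Write $\lambda_1(M_N)\ge\lambda_2(M_N)\ge\cdots$ for the eigenvalues of $M_N$, and $\Lambda_1\le\Lambda_2\le\cdots$ for those of $H_{\rr_{\ge0}}[W]$. The law of $-\Lambda_1$ is the Tracy--Widom law with parameter $\beta$.

\begin{theorem}\label{Prob}
Suppose that Assumption \ref{A} holds, that $W_N\Rightarrow W$, and that
\begin{equation}\label{D}
\int_0^\infty y\,\sup_m\pp\big(|\aa(m)|+|\xi(m)|>y\big)\dd y<\infty .
\end{equation}
Then in every coupling, for all $T>0$, $\A$ and $i$, we have in probability
\[
\tn{\M(T,\A,N)-\U_\A(T)}\to0,\qquad N^{1/6}\big(2\sqrt N-\lambda_i(M_N)\big)\to\Lambda_i .
\]
\end{theorem}

\begin{theorem}\label{IID}
Suppose that each of the sequences $\aa$, $\xi$ is identically distributed with mean zero, and that they are not both identically zero. Put $v=\frac14\E\aa(1)^2+\E\xi(1)^2$.
\begin{enumerate}[(a)]
\item If $v<\infty$, then $W_N\Rightarrow W$ and the conclusions of Theorem \ref{Prob} hold, with $\beta=1/v$.
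\item If $v=\infty$, then the sequence $N^{1/6}(\lambda_1(M_N)-2\sqrt N)_+$ is not tight.
\end{enumerate}
In particular, $N^{1/6}(\lambda_1(M_N)-2\sqrt N)$ has a Tracy--Widom limit if and only if $v<\infty$.
\end{theorem}

\noindent Theorem \ref{Prob} is proved in Section \ref{S:suff} and Theorem \ref{IID} in Section \ref{S:iid}.

\begin{rmk}
The closest predecessor of the eigenvalue statement is the criterion of \cite[Section 5]{RRV}, which asks for a bound on the oscillations of the partial sums of the noise and is checked there with fourth moments. When the laws depend on $m$, we only claim that \eqref{D} is sufficient; we have no exact criterion for convergence in distribution in that generality.
\end{rmk}

The last result concerns spiked matrices. Let $w_N\to w\in\rr$, add $\sqrt N(1-w_N/n)$ to the $(N,N)$ entry of $M_N$, and take $\A=\rr_{\ge0}$. Let $H^w$ be the operator of the form $Q_W(f)+wf(0)^2$, closed from $C_c^\infty([0,\infty))$. It has the Robin boundary condition, and its form domain is again the completion in $\|\cdot\|_*$, see \cite{BV}, \cite{GL2}.

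\begin{theorem}\label{Spike}
Theorem \ref{Prob} and the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of Theorem \ref{Main} hold for the spiked matrices, with $H^w$ in place of $H_{\rr_{\ge0}}[W]$ and a smaller $\kappa=\kappa(T)>0$.
\end{theorem}

\noindent The proof is in Section \ref{S:spike}. For spiked models, \cite{GLS} and \cite{GL1} prove the convergence of matrix elements. The convergence of traces is stated as a conjecture in \cite[Section 2]{GL1}, for a wider class of matrices and a slightly different discretization of the semigroup. Theorem \ref{Spike} gives it for the matrices considered here.

\section{Quadratic forms of tridiagonal matrices}\label{S:forms}

Informally, a stretch of $n/\sqrt p$ entries near the corner whose noise sums to a large multiple of $\sqrt{pn}$ creates an eigenvalue at rescaled distance of order $p$ beyond the edge. This eigenvalue contributes a factor exponential in $Tp$, and \eqref{T} says that such stretches are rare enough for every $T$. In this section we show that nothing else can make $\M(T,\A,N)$ large. Assumption \ref{A} is in force until the end of Section \ref{S:nec}.

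\subsection{A lower bound}

Let $\hat M_N^\pm$ be the tridiagonal matrix with diagonal $\pm\aa(m)$ and off-diagonal $|\bb(m)|$, and let $H_N^\pm=N^{1/6}(2\sqrt N-\hat M_N^\pm)$. Then $\pm M_N=D^\pm\hat M^\pm_ND^\pm$ for diagonal sign matrices $D^\pm$ with $D^\pm[N,N]=1$. Since $|\hxi|\le|\xi|$ and $0\le\hxi(m)-\xi(m)\le\xi(m)^2/(2\sqrt m)$, each of the sequences $\zeta\in\{\aa,-\aa,\hxi\}$ has bounded variances and means $O(m^{-1/6})$.

For such a $\zeta$ and an interval $I$ of integers, put
\[
\bar\zeta=\zeta-\E\zeta,\qquad S_I=\sum_{m\in I}\bar\zeta(m),\qquad x_I=\min_{m\in I}x_m,\qquad L_t=\Big\lceil\frac n{2\sqrt t}\Big\rceil,\qquad c_0=\frac1{480}.
\]
Let $Z_N[\zeta]$ be the least positive integer $t$ such that
\begin{equation}\label{Zdef}
S_I\le c_0\max\Big(\sqrt{n(t+x_I)},\ \frac t{\sqrt n}\Big)
\end{equation}
for all singletons $I\subset[1,N]$ and all intervals $I\subset(N/2,N]$ with $|I|\le L_t$. This property persists when $t$ increases. Set $Z_N^\pm=\max(Z_N[\pm\aa],Z_N[\hxi])$, and define
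\[
\|\nabla u\|^2=n\sum_m\big(u(m+1)-u(m)\big)^2,\qquad \En(u)=\|\nabla u\|^2+\frac1n\sum_mx_mu(m)^2,
\]
where the sums run over the indices for which the terms are defined. A subscript $B$ restricts a norm to an interval $B$ of indices. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sob}
\min_Bh^2+\sum_{m,m+1\in B}\big|h(m+1)^2-h(m)^2\big|\le\frac n{|B|}\|h\|_B^2+2\|h\|_B\|\nabla h\|_B .
\end{equation}
The left side also bounds $\max_Bh^2$.

\begin{lemma}\label{L:coer}
There is a constant $C_0$ such that, for all $u\in\rr^N$,
\[
\langle u,H_N^\pm u\rangle\ge n\,u(N)^2+\tfrac18\En(u)-(Z_N^\pm+C_0)\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\rho_m=|\bb(m)|/\sqrt N$ and $\tilde u(m)=\frac12(u(m)+u(m+1))$ for $m<N$. Then
\begin{multline*}
\langle u,H_N^\pm u\rangle=n\big(u(1)^2+u(N)^2\big)\mp n^{-1/2}\sum_m\aa(m)u(m)^2\\
+n\sum_{m<N}\Big[\frac{1+\rho_m}2\big(u(m+1)-u(m)\big)^2+2(1-\rho_m)\tilde u(m)^2\Big].
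\end{multline*}
We have $\rho_m\ge0$ and $2n(1-\rho_m)\ge x_m/n-2n^{-1/2}\hxi(m)$. Also $x_m\le n^2$ and $u(m)^2\le2\tilde u(m)^2+\frac12(u(m+1)-u(m))^2$, so that $\frac1n\sum x_m\tilde u(m)^2\ge\frac1{2n}\sum x_mu(m)^2-\frac14\|\nabla u\|^2$. Hence
\begin{equation}\label{start}
\langle u,H_N^\pm u\rangle\ge nu(N)^2+\tfrac14\En(u)\mp n^{-1/2}\sum\aa(m)u(m)^2-2n^{-1/2}\sum\hxi(m)\tilde u(m)^2 .
\end{equation}
Note that $\|\tilde u\|\le\|u\|$ and $\En(\tilde u)\le\En(u)+\|u\|^2$. Since $n^{1/2}|\E\zeta(m)|\le C(N/m)^{1/6}\le C(1+x_m^{1/4})$, replacing the noise in \eqref{start} by its centered version costs at most $\frac1{16}\En(u)+C\|u\|^2$. As $30c_0=\frac1{16}$, it remains to show that, for $t=Z_N^\pm$ and $(\zeta,h)$ equal to $(\pm\aa,u)$ or $(\hxi,\tilde u)$,
\begin{equation}\label{claim}
n^{-1/2}\sum_m\bar\zeta(m)h(m)^2\le10c_0\big(\En(h)+t\|h\|^2\big).
\end{equation}

If $t>n^2$, then \eqref{Zdef} gives $\bar\zeta(m)\le2c_0t/\sqrt n$, and \eqref{claim} follows. Let $t\le n^2$, so that the maximum in \eqref{Zdef} is its first term. Partition the indices $m>N/2$ into blocks with lengths in $[L_t/2,L_t]$, and the indices $m\le N/2$ into singletons. For a block $B$ put $s_B=t+\max_Bx_m$. Then $n/|B|\le4\sqrt{s_B}$, and $s_B\le2(t+x_m)$ for all $m\in B$. Every interval $I\subset B$ has $S_I\le c_0\sqrt{ns_B}$.

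We now use the coarea formula, in the manner of Maz'ya's criteria for form bounds \cite{Ma}. Let $\nu(y)$ be the number of maximal intervals of $\{m\in B:h(m)^2>y\}$. If $y<\min_Bh^2$, then $\nu(y)=1$. Otherwise $\nu(y)$ is at most the number of pairs $m,m+1\in B$ across which $h^2$ passes the level $y$. So $\int_0^\infty\nu(y)\dd y$ is bounded by the left side of \eqref{sob}, and
\begin{align*}
n^{-1/2}\sum_{m\in B}\bar\zeta(m)h(m)^2&=n^{-1/2}\int_0^\infty\sum_{m\in B:\,h(m)^2>y}\bar\zeta(m)\dd y\le c_0\sqrt{s_B}\int_0^\infty\nu(y)\dd y\\
&\le c_0\big(5s_B\|h\|_B^2+\|\nabla h\|_B^2\big).
\end{align*}
Summing over the blocks gives \eqref{claim}.
\end{proof}

\subsection{Eigenvectors and the matrix power}

Fix $T$ and $\A$. Let $\Lambda^\pm_{N,1}\le\Lambda^\pm_{N,2}\le\cdots$ be the eigenvalues of the principal submatrix $H^\pm_{N;\A}$ of $H_N^\pm$ on $J_\A$. Let $v^\pm_{N,i}$ be corresponding eigenvectors, extended by zero and orthonormal in $L^2(\rr_{\ge0})$. Separating the positive and negative eigenvalues of $M_{N;\A}$ gives $\M(T,\A,N)=\M^++\M^-$, where
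\begin{equation}\label{split}
\begin{split}
\M^+&=\sum_i\Big(1-\frac{\Lambda^+_{N,i}}{4n^2}\Big)\Big(1-\frac{\Lambda^+_{N,i}}{2n^2}\Big)_+^{k-1}(D^+v^+_{N,i})\otimes(D^+v^+_{N,i}),\\
\M^-&=(-1)^{k-1}\sum_i\frac{\Lambda^-_{N,i}}{4n^2}\Big(1-\frac{\Lambda^-_{N,i}}{2n^2}\Big)_+^{k-1}(D^-v^-_{N,i})\otimes(D^-v^-_{N,i}).
\end{split}
\end{equation}
Write $|u|_\kappa=\sup_xe^{\kappa x}|u(x)|$, so that $\tn{u\otimes v}\le C|u|_\kappa|v|_\kappa$. Put
\[
\tau_i^\pm=\big(1+|\Lambda^\pm_{N,i}|\big)\Big(1-\frac{\Lambda^\pm_{N,i}}{2n^2}\Big)_+^{k-1}|v^\pm_{N,i}|_{2\kappa}^2,\qquad\Psi_N(z)=\Big(1+\frac z{n^2}\Big)^{n^2}\le e^z .
\]

\begin{lemma}\label{L:eig}
If $Z_N^\pm\le n^2$, then $\tau_i^\pm\le\exp(CZ_N^\pm-i^{2/3}/C)$ for all $i$. For all values of $Z_N^\pm$,
\begin{equation}\label{master}
\tn{\M^+}\le\Psi_N(Z_N^+)^C,\qquad\tn{\M^-}\le n^{-2}\,\Psi_N(Z_N^-)^C .
\end{equation}
\end{lemma}

\begin{proof}
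We omit the indices $\pm$ and $N$. Let $E_i=8(\Lambda_i+Z+C_0)$. By Lemma \ref{L:coer}, $E_i$ is at least the $i$-th min-max value of $\En$ on $\rr^N$; in particular $E_i\ge0$. Given $E\ge1$, cover $\{m:x_m\le E\}$ by at most $3E^{3/2}$ disjoint blocks of length at most $\lceil n/\sqrt E\rceil$. If $u$ sums to zero on each block, then $\|u\|_B^2\le2\|\nabla u\|_B^2/E$ on each of them, so $\En(u)\ge\frac E2\|u\|^2$. Therefore
\begin{equation}\label{weyl}
E_i\ge i^{2/3}/C-C .
\end{equation}

Suppose that $Z\le n^2$. Then \eqref{Zdef} gives $\rho_m\le C$ for all $m$. We use an exponential weight, following Agmon \cite{Ag}. Let $\phi(m)=e^{2\kappa x_m}$ and $h=\phi v_i$. The eigenvalue equation gives
\[
\langle h,Hh\rangle-\Lambda_i\|h\|^2=n\sum_{m<N}\rho_m\big(\phi(m)-\phi(m+1)\big)^2v_i(m)v_i(m+1)\le C\|h\|^2,
\]
because $(\phi(m)-\phi(m+1))^2\le Cn^{-2}\phi(m)\phi(m+1)$. So $\En(h)\le(E_i+C)\|h\|^2$ by Lemma \ref{L:coer}. Jensen's inequality for the probability weights $h(m)^2/(n\|h\|^2)$ yields
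\[
1=\frac1n\sum_me^{-4\kappa x_m}h(m)^2\ge\|h\|^2e^{-4\kappa(E_i+C)} .
\]
With \eqref{sob} for $B=[1,N]$, this gives $|v_i|^2_{2\kappa}\le C(1+E_i)e^{4\kappa E_i}$. Since $T/2\le(k-1)/n^2\le T$,
\[
\Big(1-\frac{\Lambda_i}{2n^2}\Big)_+^{k-1}\le\exp\Big(-\frac{TE_i}{32}+\frac T2(Z+C_0)\Big).
\]
As $4\kappa\le T/64$ and $Z\ge1$, the bound on $\tau_i$ follows from \eqref{weyl}. In this case $\Psi_N(Z)\ge2^Z$, so $\sum\tau_i\le\Psi_N(Z)^C$.

Suppose now that $Z>n^2$. Then $\Psi_N(Z)\ge\max(2^{n^2},Z)$. There are at most $N$ nonzero $\tau_i$, and each has $-Z-C_0\le\Lambda_i<2n^2$ and $|v_i|_{2\kappa}^2\le ne^{4\kappa n^2}$. So again $\sum\tau_i\le\Psi_N(Z)^C$. Finally, \eqref{split} gives $\tn{\M^+}\le C\sum\tau_i^+$ and $\tn{\M^-}\le Cn^{-2}\sum\tau_i^-$.
\end{proof}

\section{Sufficiency of the conditions}\label{S:suff}

\subsection{Convergence at the right edge}

The compactness argument in the next proof is that of \cite[Section 5]{RRV}. Lemma \ref{L:eig} upgrades it to the norm $\tn\cdot$.

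\begin{proposition}\label{P:conv}
Suppose that, along a sequence of $N$ and on a common probability space, $Z_N^+$ is tight and $W_N\to Y$ in $L^2_{\rm loc}$ in probability, where $(Y,\A)$ is almost surely admissible. Let $\Lambda_i$ be the eigenvalues of $H=H_\A[Y]$. Then $\Lambda^+_{N,i}\to\Lambda_i$ for every $i$, and $\tn{\M^+-e^{-TH/2}}\to0$, in probability.
\end{proposition}

\begin{proof}
The variable
\begin{equation}\label{small}
n^{-2}\sum_{0\le x_m\le\sqrt n}\xi(m)^2
\end{equation}
has mean $O(n^{-1/2})$. So every subsequence has a further subsequence along which, almost surely, \eqref{small} tends to $0$ and $W_N\to Y$ in $L^2_{\rm loc}$. By tightness it suffices to show, for each constant $K$, that the errors multiplied by $\mathbf 1_{\{Z_N^+\le K\}}$ tend to $0$ almost surely along it. We therefore fix an outcome and assume that $Z_N^+$ is bounded. For large $N$, \eqref{small} ensures that $\bb(m)>0$ and $D^+[m,m]=1$ whenever $x_m\le\sqrt n$.

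Consider vectors $u_N$ supported on $J_\A$ for which $nu_N(N)^2+\En(u_N)+\|u_N\|^2$ is bounded. They satisfy $|u_N(m)-u_N(m')|\le C|x_m-x_{m'}|^{1/2}$ and $\int xu_N^2\le C$. Along a subsequence, they therefore converge locally uniformly and in $L^2$ to some $u$, and their difference quotients converge weakly in $L^2$ to $u'$. The limit is continuous and vanishes at $0$ and outside $\A$, so $u\in L^*_\A$.

Let $\varphi\in C_c^\infty(\operatorname{int}\A)$ and $\varphi_N(m)=\varphi(x_m)$. For large $N$,
\begin{multline*}
\langle\varphi_N,H_N^+u_N\rangle=n\sum_{m<N}\big(u_N(m+1)-u_N(m)\big)\big(\varphi_N(m+1)-\varphi_N(m)\big)\\
+n\sum_{m<N}(1-\rho_m)\big(u_N(m)\varphi_N(m+1)+u_N(m+1)\varphi_N(m)\big)-n^{-1/2}\sum_m\aa(m)u_N(m)\varphi_N(m).
\end{multline*}
The first sum tends to $\int u'\varphi'$. On the support of $\varphi$ we have $n(1-\rho_m)=(1+o(1))\frac{x_m}{2n}-n^{-1/2}\xi(m)$, and the deterministic part contributes $\int xu\varphi$ in the limit. In the part containing $\xi$ we replace the bracket by $2u_N(m)\varphi_N(m)$. By the Cauchy--Schwarz inequality, the error is at most a constant times the square root of \eqref{small}. With $g=u_N\varphi_N$, summation by parts turns the noise terms into
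\[
-n^{-1/2}\sum_m\big(2\xi(m)+\aa(m)\big)g(m)=\frac2{\sqrt\beta}\sum_mW_N(x_m)\big(g(m-1)-g(m)\big)\longrightarrow\frac2{\sqrt\beta}\int Y(u\varphi)' .
\]
Thus $\langle\varphi_N,H_N^+u_N\rangle$ tends to the bilinear form $Q_Y(\varphi,u)$.

Choose $z>\sup_NZ_N^++C_0+1$ such that $H+z\ge1$. Let $G_N=(H^+_{N;\A}+z)^{-1}$ and $G=(H+z)^{-1}$, both extended by zero. Suppose that $g_N\to g$ weakly in $L^2$. By Lemma \ref{L:coer} the vectors $u_N=G_Ng_N$ are of the kind just considered, and every limit $u$ satisfies $Q_Y(\varphi,u)+z\langle\varphi,u\rangle=\langle\varphi,g\rangle$ for all $\varphi$. Hence $G_Ng_N\to Gg$ in $L^2$. Since $G$ is compact, also $Gg_N\to Gg$. As this holds along every subsequence and for every weakly convergent $g_N$, we get $G_N\to G$ in operator norm. In particular $\Lambda^+_{N,i}\to\Lambda_i$.

By Lemma \ref{L:coer} and a diagonal argument, every subsequence has a further subsequence along which each $v^+_{N,i}$ converges, locally uniformly and in $L^2$, to some $v_i$. The $v_i$ are orthonormal and $Gv_i=(\Lambda_i+z)^{-1}v_i$, so they form an eigenbasis of $H$. For fixed $i$, Lemma \ref{L:eig} shows that $|v^+_{N,i}|_{2\kappa}$ is bounded, whence $|D^+v^+_{N,i}-v_i|_\kappa\to0$. So the $i$-th term of $\M^+$ in \eqref{split} converges in $\tn\cdot$ to $e^{-T\Lambda_i/2}v_i\otimes v_i$. By Lemma \ref{L:eig} its norm is bounded by a multiple of $\exp(-i^{2/3}/C)$, uniformly in $N$. Dominated convergence finishes the proof.
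\end{proof}

\subsection{Tails of $Z_N^\pm$}

\begin{lemma}\label{L:tight}
Under \eqref{D}, the sequences $Z_N^\pm$ are tight.
\end{lemma}

\begin{proof}
Fix $\zeta\in\{\aa,-\aa,\hxi\}$ and let $G(y)=\sup_m\pp(|\bar\zeta(m)|>y)$, so that $\int_0^\infty yG(y)\dd y<\infty$. Cut $[1,N]$, starting from $N$, into blocks $B_0,B_1,\ldots$ of length $L_1$; the last may be shorter. If $Z_N[\zeta]>t$, some interval $I$ with $|I|\le L_1$ has $S_I>c_0\sqrt{n(t+x_I)}$. It meets at most two blocks, and $t+x_I\ge(t+j)/2$ if it meets $B_j$. So for some $j$ a partial sum of $\bar\zeta$ along $B_j$ exceeds $3y_j$ in absolute value, where $y_j=\frac{c_0}{18}\sqrt{n(t+j)}$.

We bound the probability of this event by Hoffmann-J\o rgensen's argument. Either a summand exceeds $y_j$ in absolute value, or, after the partial sums first leave $[-y_j,y_j]$, they move by more than $y_j$ once more. By Kolmogorov's inequality, used twice, the probability is at most $L_1G(y_j)+(CL_1/y_j^2)^2$. Summing over $j$, we get for $t\ge2$
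\[
\pp(Z_N[\zeta]>t)\le\int_{t-1}^\infty G\big(\tfrac{c_0}{18}\sqrt s\big)\dd s+\frac Ct ,
\]
which tends to $0$ as $t\to\infty$.
\end{proof}

\begin{lemma}\label{L:mom}
Under \eqref{T}, for every $\theta\ge1$ we have $\E\Psi_N(Z_N^+)^\theta=O(1)$ and $\E\Psi_N(Z_N^-)^\theta=O(n)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\{\aa,-\aa,\hxi\}$ and write $Z=Z_N[\zeta]$.

\emph{Single entries.} Let $q=\theta+3$ and $p=qn^2$. For $m\le N$ we have $m\le e^p$, and the sum in $\Theta_\zeta(p,m)$ has one term. So \eqref{T} gives $\max_{m\le N}\|\bar\zeta(m)_+\|_p=o(\sqrt N)$. By Markov's inequality there are $\eps_N\to0$ such that
\begin{equation}\label{single}
\pp\Big(\max_{m\le N}\bar\zeta(m)>\frac{c_0t}{\sqrt n}\Big)\le N\Big(\frac{\eps_Nn^2}t\Big)^{qn^2},\qquad t>0 .
\end{equation}
For integers $t\ge n^2$ we have $L_t=1$, so \eqref{single} bounds $\pp(Z>t)$. For $t<n^2$, the probability that \eqref{Zdef} fails at a singleton $m\le N/2$ is at most $N(2\eps_N)^{qn^2}$, since there $x_m\ge n^2/2$.

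\emph{Intervals.} For an interval $B$ let $S_B^*=\max_{I\subset B}(S_I)_+$, the maximum being over intervals. We claim that $\|S_B^*\|_t\le4\|(S_B)_+\|_t$ for $t\ge2$. Indeed, let $R_m$ be the maximum of $(S_I)_+$ over the intervals $I\subset B$ with right endpoint $m$. Then $R_{m+1}=(R_m+\bar\zeta(m+1))_+$, so $R$ is a submartingale. Its last value is the maximum of the submartingale obtained by summing from the right end of $B$ and taking positive parts. Two applications of Doob's inequality prove the claim.

For real $2\le t\le n^2$, let $\delta_N(t)$ be the maximum of $\|S_B^*\|_t/\sqrt{tn}$ over intervals $B\subset(N/2,N]$ with $|B|\le L_t$. Such a $B$, with right endpoint $m$, lies in the range of summation of $\Theta_\zeta(t,m)$. The means over that range sum to $O(\sqrt{n/t})$, and $t^{3/4}\le\sqrt{tn}$. Hence
\begin{equation}\label{delta1}
\delta_N(t)\le C\Big(\frac1t+\max_{m\le N}\Theta_\zeta(t,m)\Big).
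\end{equation}
Splitting $B$ into at most $C\sqrt{p/t}$ intervals of length at most $L_p$, we also get
\begin{equation}\label{delta2}
\delta_N(t)\le C\,\frac pt\,\delta_N(p),\qquad 2\le t\le p\le n^2 .
\end{equation}

Let $4\le t<n^2$ be an integer. Cut $(N/2,N]$, starting from $N$, into blocks $B_0,B_1,\ldots$ of length $L_t$; the last may be shorter. An interval $I$ with $|I|\le L_t$ meets at most two blocks, and $t+x_I\ge(t+j/\sqrt t)/2$ if it meets $B_j$. If it violates \eqref{Zdef}, then $S^*_{B_j}>\frac{c_0}3\sqrt{n(t+j/\sqrt t)}$ for some $j$. Markov's inequality with exponent $t$ and the bound $\sum_{j\ge0}(1+jt^{-3/2})^{-t/2}\le Ct^{3/2}$ give
\begin{equation}\label{tail}
\pp(Z>t)\le N(2\eps_N)^{qn^2}+Ct^{3/2}\big(3\delta_N(t)/c_0\big)^t .
\end{equation}

\emph{Summation.} Suppose that the integer $t_0\ge4$ satisfies $3\delta_N(t)/c_0\le e^{-\theta-1}$ for all $t_0\le t<n^2$. We have
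\[
\E\Psi_N(Z)^\theta\le e^{\theta t_0}+\sum_{t\ge t_0}\Psi_N(t+1)^\theta\,\pp(Z>t).
\]
For $t<n^2$ use $\Psi_N(t+1)\le e^{t+1}$ and \eqref{tail}. For $t\ge n^2$ use $\Psi_N(t+1)\le(3t/n^2)^{n^2}$ and \eqref{single}. The terms containing $\eps_N$ add up to $o(1)$, and the others to $O(1)$. So $\E\Psi_N(Z)^\theta\le e^{\theta t_0}+O(1)$.

For $\zeta=\aa$ and $\zeta=\hxi$, \eqref{T} and \eqref{delta1} allow $t_0$ to be independent of $N$. For $\zeta=-\aa$ they show that $\delta_N(t)\to0$ uniformly in $\log N\le t\le n^2$. By \eqref{delta2} with $p=\log N$, this extends to $t\ge\theta^{-1}\log n$. We may thus take $t_0=\lceil\theta^{-1}\log n\rceil$, for which $e^{\theta t_0}=O(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{Prob} and of (i)$\Rightarrow$(ii)$\Rightarrow$(iii)}

Under \eqref{D}, Lemma \ref{L:tight} and \eqref{master} show that $\tn{\M^-}\to0$ in probability. Proposition \ref{P:conv} with $Y=W$ gives the rest of Theorem \ref{Prob}.

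Assume (i). Lemma \ref{L:mom} and \eqref{master} give, for every $R\ge1$,
\begin{equation}\label{LR}
\E\tn{\M^+}^R=O(1),\qquad\E\tn{\M^-}^R=O(n^{1-2R})=o(1).
\end{equation}
Lemma \ref{L:mom} also shows that $Z_N^+$ is tight, since $\Psi_N(z)\ge z$. So $\M^+\to\U_\A(T)$ in probability by Proposition \ref{P:conv}. By Fatou's lemma $\tn{\U_\A(T)}$ has all moments, and (ii) follows by uniform integrability. Finally, (ii) implies (iii) because $|\Tr K|\le\tn K$ and
\[
|\langle f,Kg\rangle|\le\tn K\int_0^\infty e^{-\kappa x}|f(x)|\dd x\int_0^\infty e^{-\kappa y}|g(y)|\dd y,
\]
where both integrals are finite for $f,g\in\mathcal S$. \hfill$\Box$

\section{Necessity of the conditions}\label{S:nec}

Let $\Gamma_N^\pm=N^{1/6}(\lambda_1(\pm M_N)-2\sqrt N)_+$. We pass from the traces to $\Gamma_N^\pm$, and from there to the noise.

\begin{lemma}\label{L:gamma}
Assume \eqref{bddtrace} and fix $A\ge1$. As $p\to\infty$, we have $\|\Gamma_N^+\|_p=o(p)$ uniformly over $N$ with $p\le AN^{2/3}$, and $\|\Gamma_N^-\|_p=o(p)$ uniformly over $N$ with $\frac12\log N\le p\le AN^{2/3}$.
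\end{lemma}

\begin{proof}
Fix $T\ge2A$ and suppose first that $k$ is even. The trace equals $\sum_iF(y_i)$, where $F(y)=\frac12y^{k-1}(1+y)$ and $y_i$ are the ordered eigenvalues of $M_N/(2\sqrt N)$. We first bound the negative terms.

Let $y_i^0$ be the corresponding eigenvalues for $\aa=\xi=0$. The Hoffman--Wielandt inequality gives $\E\sum(y_i-y_i^0)^2\le C$. The upper left corner of size $\lfloor N(1-4/n)\rfloor$ of the noiseless matrix has norm at most $1-2/n$ in this normalization. By interlacing, at most $Cn^2$ of the $y_i^0$ have $|y_i^0|>1-2/n$. So the expected number of $i$ with $|y_i|>1-1/n$ is at most $Cn^2$. Now $F$ is negative only on $(-1,0)$, where $|F|\le1/k$, and $|F|\le e^{-(k-1)/n}$ on $[-1+1/n,0]$. Hence $\E\sum F(y_i)_-=O(1)$, and \eqref{bddtrace} gives $\E\sum F(y_i)_+=O(1)$.

Keeping only the largest or the smallest eigenvalue, we obtain
\[
\E\Big(1+\frac{\Gamma_N^+}{2n^2}\Big)^{k-1}\le C_T,\qquad\E\Big(1+\frac{\Gamma_N^-}{2n^2}\Big)^{k-1}\le C_Tn^2 .
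\]
For the second bound we used that $F(y)\ge|y|^{k-1}/(4n^2)$ when $y\le-1-\frac1{2n^2}$. For $1\le p\le k-1$ and $s\ge0$, Bernoulli's inequality gives $(1+s)^{k-1}\ge((k-1)s/p)^p$. Therefore
\[
\|\Gamma_N^+\|_p\le C_T^{1/p}\,\frac{4p}T,\qquad\|\Gamma_N^-\|_p\le(C_Tn^2)^{1/p}\,\frac{4p}T,
\]
and $n^{2/p}\le e^{4/3}$ when $p\ge\frac12\log N$.

If $k$ is odd, there is $N'\in(N,N+3n]$ for which $\lfloor TN'^{2/3}\rfloor$ is even. Since $M_N$ is a corner of $M_{N'}$, we have $\Gamma_N^\pm\le\Gamma_{N'}^\pm+3$. So in both ranges the upper limit of $\|\Gamma_N^\pm\|_p/p$ is at most $16/T$, and $T$ is arbitrarily large.
\end{proof}

\begin{lemma}\label{L:necT}
Condition \eqref{bddtrace} implies \eqref{T}.
\end{lemma}

\begin{proof}
Take the sign $+$ for $\zeta\in\{\aa,\hxi\}$. Take the sign $-$ for $\zeta=-\aa$, and in this case assume $N\le e^p$. Let $I$ be the range of summation in $\Theta_\zeta(p,N)$. The means over $I$ sum to $O(\sqrt{n/p}+1)$, so it suffices to estimate $\|(S_I)_+\|_p$.

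Let $N'>N$, let $u\in\rr^{N'}$ be deterministic and equal to $1$ on $I\cup(I+1)$, and put $\sigma=\sum u(m)^2$. Then $u^{\mathsf T}\hat M^\pm_{N'}u\le\sigma(2\sqrt{N'}+N'^{-1/6}\Gamma^\pm_{N'})$. The conditional expectation of the left side given $(\zeta(m))_{m\in I}$ is its mean plus $S_I$ or $2S_I$. By Jensen's inequality,
\begin{equation}\label{test}
\|(S_I)_+\|_p\le\big(2\sqrt{N'}\sigma-\E\,u^{\mathsf T}\hat M^\pm_{N'}u\big)_++\sigma N'^{-1/6}\|\Gamma^\pm_{N'}\|_p .
\end{equation}
Fix $A\ge1$ and let $p$ be large. The constants $C$ below do not depend on $A$, and the terms $o(\cdot)$ are uniform in $N$ for fixed $A$.

If $p>An^2$, then $I=\{N\}$. Take $u=\mathbf 1_{\{N,N+1\}}$ and $N'=\lceil(p/A)^{3/2}\rceil+1$. Lemma \ref{L:gamma} applies to $N'$, and \eqref{test} is at most $CA^{-3/4}p^{3/4}+o(p^{3/4})$.

If $p\le An^2$, put $\ell=\lceil An/\sqrt p\rceil$, so that $|I|\le\ell\le2An/\sqrt p\le n$. Take $N'=N+\ell+1$. Let $u$ equal $1$ on $[N-\ell+1,N+1]$ and decrease linearly to $0$ over $\ell$ steps on each side. Then $\sigma\le4\ell$ and
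\begin{multline}\label{trap}
2\sqrt{N'}\sigma-2\sum\sqrt m\,u(m)u(m+1)=\sqrt{N'}\sum\big(u(m+1)-u(m)\big)^2\\
+2\sum\big(\sqrt{N'}-\sqrt m\big)u(m)u(m+1)\le C\Big(\frac{\sqrt N}\ell+\frac{\ell^2}{\sqrt N}\Big).
\end{multline}
The means of the noise add $O(\ell N^{-1/6})$, and $\ell^2/\sqrt N\le\ell N^{-1/6}$. Lemma \ref{L:gamma} again applies to $N'$, and \eqref{test} is at most
\[
C\sqrt{pn}\,\Big(\frac1A+\frac Ap\big(1+\|\Gamma^\pm_{N'}\|_p\big)\Big)=\sqrt{pn}\,\Big(\frac CA+o(1)\Big).
\]
Thus the upper limit in \eqref{T} is at most $CA^{-3/4}$ for every $A\ge1$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
The convergence of second moments gives \eqref{bddtrace}, hence \eqref{T}. By Lemma \ref{L:mom} and \eqref{master}, $Z_N^+$ is tight and $\tn{\M^-}\to0$ in probability. It remains to prove that $W_N\Rightarrow W$.

On compact intervals, $W_N$ is a martingale plus a deterministic drift. Over a time $\delta$, both the drift and the predictable quadratic variation change by $O(\delta+1/n)$. By Aldous' criterion $W_N$ is tight in the Skorokhod space. Let $Y$ be a subsequential limit; it lies in the Polish space $\mathbb D_0$ of c\`adl\`ag paths vanishing at $0$. Choose bounded compactly supported functions $f_1,f_2,\ldots$ that are dense in $L^2(\rr_{\ge0})$, and define
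\[
\Phi(Y)=\Big(\big\langle f_i,\exp\big(-\tfrac12H_{[0,K]}[Y]\big)f_j\big\rangle\Big)_{i,j,K\in\nn}.
\]
Skorokhod convergence implies convergence in $L^2_{\rm loc}$. By Skorokhod's representation and Proposition \ref{P:conv}, the variables $\langle f_i,\M(1,[0,K],N)f_j\rangle$ converge jointly to $\Phi(Y)$ along the subsequence. By (iii), $\Phi(Y)$ and $\Phi(W)$ have the same law.

The map $\Phi$ is continuous on $\mathbb D_0$, since on $[0,K]$ we have $|Q_Y(f)-Q_{Y'}(f)|\le C\|Y-Y'\|_{L^2[0,K]}\|f\|_*^2$. It is also injective. Indeed, $\Phi(Y)$ determines the forms \eqref{form}, hence by polarization $\int Y\varphi'$ for all $\varphi\in C_c^\infty(0,\infty)$. This determines $Y$ up to a constant, which is fixed by $Y(0)=0$. By the Lusin--Souslin theorem $\Phi$ has a Borel inverse on its image, so $Y$ has the law of $W$. This completes the proof of Theorem \ref{Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
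Under \eqref{G1} and \eqref{threequarters}, Assumption \ref{A} holds and the fourth moments are bounded, so $W_N\Rightarrow W$ by the functional central limit theorem. For $\zeta\in\{\aa,-\aa,\hxi\}$ let
\[
\sigma_p=\sup_m\sup_{1\le q\le p}q^{-1/2}\|\bar\zeta(m)\|_q=o(p^{1/4}).
\]
Let $p$ be an even integer. The symmetrization of $\bar\zeta(m)$ has vanishing odd moments, and its even moments of order at most $p$ are bounded by those of a centered Gaussian with standard deviation $C\sigma_p$. Expanding the $p$-th power gives $\|S_I\|_p\le C\sigma_p\sqrt{p|I|}$. Rounding $p$ up, we get $\|S_I\|_p=o(p^{3/4})|I|^{1/2}$ for real $p\to\infty$. For $|I|\le n/\sqrt p+1$ this is $o(\sqrt{pn}+p^{3/4})$, which proves \eqref{T}.

Conversely, (iii) implies \eqref{T}. Fix $N=m$ there. For large $p$ the sum has one term, so $\|\aa(m)\|_p$ and $\|\hxi(m)_+\|_p$ are $o(p^{3/4})$. It remains to note that $|\xi(m)|\le\hxi(m)_++2\sqrt m$.
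\end{proof}

\section{The largest eigenvalue for identically distributed noise}\label{S:iid}

We use two known inequalities. Feige's inequality \cite{Fe} states that independent nonnegative $X_1,\ldots,X_r$ with mean $1$ satisfy $\pp(\sum X_j<r+1)\ge1/13$. Esseen's inequality \cite{Es} states that a sum $S$ of $r$ independent copies of $\zeta$ satisfies
\[
\sup_x\pp(x\le S\le x+h)\le C\Big(r\,\E\min\big((\zeta-\zeta')^2/h^2,1\big)\Big)^{-1/2},\qquad h>0,
\]
where $\zeta'$ is an independent copy of $\zeta$ and $C$ is absolute.

\begin{proof}[Proof of Theorem \ref{IID}]
If $v<\infty$, then Assumption \ref{A} and \eqref{D} hold, and $W_N\Rightarrow W$ by Donsker's theorem. This gives (a).

For (b), suppose that $v=\infty$ and that $\Gamma_N^+$ is tight. Then $\pp(\lambda_1(M_N)>3\sqrt N)\to0$. Since $\lambda_1(M_N)\ge\max_{m\le N}\aa(m)$, we get $N\pp(\aa(1)>3\sqrt N)\to0$. The events
\[
\big\{\xi(m)>4\sqrt N,\ \aa(m)\ge-\sqrt N,\ \aa(m+1)\ge-\sqrt N\big\},\qquad m<N\text{ odd},
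\]
are independent, and each forces $\lambda_1(M_N)>3\sqrt N$ through a $2\times2$ submatrix. So also $N\pp(\xi(1)>4\sqrt N)\to0$. Both upper tails are therefore $o(y^{-2})$, and
\begin{equation}\label{trunc}
\E(\aa(1)-\sqrt n)_++\E(\xi(1)-\sqrt n)_+=o(n^{-1/2}).
\end{equation}

Put $\ell=\lceil n\rceil$. Let $u$ equal $1$ on $[N-2\ell,N-\ell]$ and decrease linearly to $0$ over $\ell$ steps on each side. The computation \eqref{trap} and the inequality $u^{\mathsf T}M_Nu\le\lambda_1(M_N)\sum u(m)^2$ give
\begin{equation}\label{X}
X_N:=n^{-1/2}\sum_m\big(\aa(m)u(m)^2+2\xi(m)u(m)u(m+1)\big)\le C(1+\Gamma_N^+).
\end{equation}
Replace every $\aa(m)$ and $\xi(m)$ in $X_N$ by its minimum with $\sqrt n$. This can only decrease the sum, and by \eqref{trunc} the new sum has mean $o(1)$. Its centered summands $\eta_j$ are independent and at most $3$. Feige's inequality for $1-\eta_j/3$ gives $\pp(\sum\eta_j>-3)\ge1/13$. Hence $\pp(X_N>-4)\ge1/13$ for large $N$.

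Let $\zeta$ be one of $\aa(1)$, $2\xi(1)$ with infinite variance. Then $\sqrt n\,X_N$ is the sum of $\ell$ independent copies of $\zeta$ and an independent remainder. For fixed $K>0$ and $h=(K+4)\sqrt n$, we have $\ell\,\E\min((\zeta-\zeta')^2/h^2,1)\to\infty$ by monotone convergence. Esseen's inequality gives $\pp(-4\le X_N\le K)\to0$. So $\liminf\pp(X_N>K)\ge1/13$ for every $K$, which contradicts \eqref{X}.
\end{proof}

\section{Spiked matrices}\label{S:spike}

\begin{proof}[Proof of Theorem \ref{Spike}]
We keep $Z_N^\pm$ and $W_N$ as defined from the unspiked entries, so Lemmas \ref{L:tight} and \ref{L:mom} are unchanged. The spike replaces the term $nu(N)^2$ in Lemma \ref{L:coer} by $w_Nu(N)^2$ for $H_N^+$, and by $(2n-w_N)u(N)^2$ for $H_N^-$. By \eqref{sob}, $|w_N|u(N)^2\le\frac1{16}\En(u)+C\|u\|^2$. Hence
\[
\langle u,H_N^\pm u\rangle\ge\tfrac1{16}\En(u)-(Z_N^\pm+C)\|u\|^2 .
\]
The proof of Lemma \ref{L:eig} uses only a bound of this form and the off-diagonal entries. It therefore applies with $\kappa$ halved.

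In the proof of Proposition \ref{P:conv}, the limits $u$ need no longer vanish at $0$, and we take $\varphi\in C_c^\infty([0,\infty))$. There are two additional terms. The first is $w_Nu_N(N)\varphi(0)$, which tends to $wu(0)\varphi(0)$. The second is $2n^{-1/2}\xi(N)u_N(N)\varphi(0)$, present because $\xi(N)$ enters $W_N$ but not the matrix. Since $n^{-1/2}\xi(N)\to0$ in probability, we may choose the subsequence so that this term vanishes in the limit almost surely. The limiting form is thus that of $H^w$. The rest of Section \ref{S:suff} applies without change.
\end{proof}

\end{document}
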